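# Thermal Magnetization Reversal in a Wire at Arbitrary Field, Anisotropy and Damping

Claude

*Autonomous unpublished manuscript*

## Abstract

A thin ferromagnetic wire reverses thermally by nucleating a pair of domain walls. The prefactor of Langer's rate for this process has been available in closed form only for weak fields and for fields near the anisotropy field. Here it is enclosed between two closed-form expressions that hold for all fields below the anisotropy field, all hard-axis anisotropies including zero, and all damping constants. Their geometric mean is proved to lie within a factor 1.1 of the exact prefactor everywhere, and for typical parameters it lies within one percent. The same uniform accuracy is obtained for nucleation at a free end. The existing approximation for the decay frequency of the nucleus is shown to be a lower bound, which can fall short by a quarter in a weakly damped uniaxial wire. In that case the rate is found exactly, in complete elliptic integrals, for every field and every length beyond the crossover from uniform rotation.

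## I. INTRODUCTION

The lifetime of the magnetization of a small particle is limited by thermal activation. A short particle rotates as a whole, as described by Néel and Brown [1]. In a long particle it costs less energy to form a localized nucleus, which then expands. The reversal rate is an Arrhenius factor times a prefactor, and the prefactor carries the dependence on damping and on the spin waves around the nucleus.

Braun [2] calculated this rate for a biaxial wire from Langer's theory [3]. His prefactor has three ingredients, of which the determinant of in-plane fluctuations was found exactly. The determinant of out-of-plane fluctuations and the decay frequency of the nucleus were found in limiting cases. Elsewhere they were computed numerically, and the frequency was also represented by an approximate formula containing a numerically determined eigenvalue. The intermediate range is the one met in practice, since the field is typically about half the anisotropy field and the hard axis is weak or absent.

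The aim of this paper is to cover the whole parameter range analytically, with controlled error. There are three results.

i) For a long wire, the prefactor is bounded above and below by explicit expressions whose ratio is less than 1.21 for all fields, anisotropies and damping constants. This holds for nucleation in the interior and at a free end (Sec. V).

ii) The decay frequency always lies between Braun's approximation and a second expression fixed by the field derivative of the magnetic moment of the nucleus. The second expression becomes exact for weak damping and a weak hard axis (Sec. IV).

iii) For a weakly damped uniaxial particle with free ends, the rate has the exact form (6.7) at every length for which the barrier is nonuniform.

Both unknown ingredients are reached through the mode that rotates the nucleus about the easy axis. Removing it from the out-of-plane operator leaves a potential with one bound state, whose determinant is strongly constrained by analyticity. Separating it in the equations of motion leaves a positive operator, to which variational bounds apply.

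Later work has extended the theory in several directions. Barriers for finite samples and free ends were studied by Braun [4], Maier [5] and Garanin [6]. Maier expressed the saddle by elliptic functions and treated the prefactor partly numerically, for an infinitely strong hard axis. Garanin obtained prefactors from simulations. Limiting formulas exist for nucleation at interfaces and defects [7], and prefactors have been computed by finite elements [8]. Bocquet and Derlet [9] gave a closed prefactor for coherent reversal of a chain, and a general upper bound on the decay frequency that diverges at weak damping. The Arrhenius exponent has recently been established rigorously for the one-dimensional stochastic equation [10]. We know of no earlier analytic prefactor for nonuniform reversal that covers all parameters.

Section II fixes the model. Section III treats the determinants and Sec. IV the decay frequency. The rates for a long wire are assembled in Sec. V, and Sec. VI deals with finite length. Section VII discusses the range of validity. Elementary integrals and inequalities are collected in the Appendix.

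## II. MODEL AND RATE FORMULA

We use the model and units of Ref. [2]. Let $A$, $K_e$ and $K_h$ be the exchange, easy-axis and hard-axis constants, and $\alpha>0$ the Gilbert damping. Lengths are measured in $\sqrt{A/K_e}$, energies per area in $2\sqrt{AK_e}$, and times in $(1+\alpha^2)M_0/2\gamma K_e$. The energy per area of the unit vector field $\mathbf m(x)$ is

$$
\mathcal E=\int dx\left[\tfrac12\mathbf m'^2+\tfrac12(1-m_x^2)+\tfrac12\kappa m_z^2-h(1+m_x)\right].\tag{2.1}
$$

Here $0<h<1$ is the reduced field and $\kappa=K_h/K_e\ge0$ is the quantity called $Q^{-1}$ in Ref. [2]. The cross section is $\mathcal A$, and $\beta=1/k_BT$.

The nucleus lies in the $xy$ plane. Let $\theta$ be its angle from the metastable direction $m_x=-1$, and put $c=\cos\theta$, $u=\sin\theta$. Then $\theta''=u(c-h)$. In-plane fluctuations $\varphi$ and out-of-plane fluctuations $p$ have the Hessians $H_1$ and $H_2+\kappa$, where

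$$
H_1=-\partial_x^2+\cos2\theta-hc,\qquad H_2=H_1+V,\qquad V=u^2-\theta'^2 .\tag{2.2}
$$

The stationary equation and its derivative with respect to $h$ give

$$
H_2u=0,\qquad H_1\,\partial_h\theta=u.\tag{2.3}
$$

In the metastable state both $H_1$ and $H_2$ become $H_m=-\partial_x^2+\rho$, with $\rho=1-h$.

The decay frequency $\lambda_+$ is the positive eigenvalue of the linearized Landau-Lifshitz-Gilbert equations

$$
\lambda_+\varphi=-(H_2+\kappa)p-\alpha H_1\varphi,\qquad
\lambda_+p=H_1\varphi-\alpha(H_2+\kappa)p .\tag{2.4}
$$

Langer's formula [2,3] assigns to an isolated saddle of energy $\mathcal E$ the rate

$$
\Gamma=\frac{\lambda_+}{2\pi}\left[\frac{\det H_m}{|\det H_1|}\,\mathcal D\right]^{1/2}e^{-\beta\mathcal A\mathcal E},\qquad
\mathcal D=\frac{\det(H_m+\kappa)}{\det(H_2+\kappa)} .\tag{2.5}
$$

Zero modes are replaced by collective coordinates. We take (2.5) as given, and all error bounds below refer to it.

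For a long wire put $h=\operatorname{sech}^2R$, $\xi=\sqrt\rho\,x$ and $t=\tanh\xi$. The nucleus [2] is $\tan(\theta/2)=\sinh R/\cosh\xi$, so that

$$
\omega\equiv\sin^2\frac\theta2=\frac{\rho(1-t^2)}{1-\rho t^2},\qquad \eta\equiv1-\omega=\frac{h}{1-\rho t^2},\qquad V=4h\omega .\tag{2.6}
$$

The results will be expressed through

$$
g=\frac{2R}{\sinh2R},\qquad \mu=1-g,\qquad k=\frac{\mu}{\rho},\qquad j=hk,\qquad \nu=\sqrt{1+\kappa/\rho}.\tag{2.7}
$$

In this notation the barrier is $\mathcal E_s=4\sqrt\rho\,\mu$, and

$$
\int_0^1\eta\,dt=g,\qquad\int_0^1\eta^2dt=\tfrac12h(1+g).\tag{2.8}
$$

At a free end, where $\mathbf m'=0$, the saddle is the half $\xi>0$ of this nucleus. Its energy is $\mathcal E_s/2$, and its fluctuations are the even modes of the full nucleus.

## III. EVALUATION OF THE DETERMINANTS

### A. Removal of the rotation mode

Consider $-\partial_\xi^2+\nu^2+W$ with $W$ even and exponentially decaying. Let $f_\nu$ be the solution of the homogeneous equation that behaves as $e^{-\nu\xi}$ at $+\infty$. Relative to $W=0$, the determinant on the half line is $f_\nu(0)$ for a Dirichlet condition and $-f'_\nu(0)/\nu$ for a Neumann condition. On the whole line it is the product of the two [11,12].

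For $H_1/\rho$ we have $\nu=1$, and the decaying solution is $\sinh\xi/[2(\cosh^2\xi+\sinh^2R)]$, which is proportional to $\theta'$. At a free end, therefore,

$$
\det H_1/\det H_m=-h/2.\tag{3.1}
$$

By (2.3), $H_2/\rho=D^\dagger D$ with $D=\partial_\xi-\partial_\xi\ln u$. Reversing the factors gives

$$
DD^\dagger=-\partial_\xi^2+1+W,\qquad W=-2\omega\operatorname{sech}^2\xi .\tag{3.2}
$$

From now on $f_\nu$ refers to this $W$. The decaying solution for $H_2+\kappa$ is $D^\dagger f_\nu/(\nu+1)$. At the origin it has the value $-f_\nu'(0)/(\nu+1)$ and the slope $-(\nu-1)f_\nu(0)$. For the interior and the end we thus obtain

$$
\mathcal D_{\rm int}=\frac{\nu+1}{(\nu-1)\,a(\nu)},\qquad
\mathcal D_{\rm end}=\frac{\nu}{(\nu-1)f_\nu(0)},\qquad a(\nu)=-\frac{f_\nu(0)f_\nu'(0)}{\nu}.\tag{3.3}
$$

At $\nu=1$ the solution is $f_1=\tilde u^{-1}\int_\xi^\infty\tilde u^2d\xi$, with $\tilde u=\cosh\xi/(\cosh^2\xi+\sinh^2R)$. Using (2.8),

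$$
f_1(0)=\tfrac12(1+g),\qquad f_1'(0)=-h,\qquad a(1)=\tfrac12h(1+g).\tag{3.4}
$$

Since $-2\operatorname{sech}^2\xi\le W<0$, the potential $W$ has exactly one bound state, and this state is even. It follows that $H_2\ge\rho$ on even functions orthogonal to $u$.

### B. Nucleus in the interior

We need three facts from scattering theory [12]. The function $a$ is analytic for $\operatorname{Re}\nu>0$, with one simple zero for each bound state. On the imaginary axis it is an inverse transmission amplitude, so $|a|\ge1$ there. For large $\nu$,

$$
\ln a=\frac1{2\nu}\int W\,d\xi-\frac1{8\nu^3}\int W^2d\xi+\dots=-\frac{2\mu}{\nu}-\frac{P}{\nu^3}+\dots\tag{3.5}
$$

The constant $P=\int_0^1\omega^2(1-t^2)dt$ follows from (2.8) and $1-t^2=h\omega/\rho\eta$:

$$
P=\tfrac23+h-3j+\tfrac12hj .\tag{3.6}
$$

Define $z$ and $F$ by

$$
a=\frac{z-\mu}{z+\mu},\qquad z=\nu-F(\nu).\tag{3.7}
$$

We now show that $F$ is analytic, with $\operatorname{Re}F\ge0$, in the right half plane.

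For $|w|<1$, Rouché's theorem shows that $a(\nu)=w$ has exactly one solution in that half plane, because $a$ has exactly one zero. As $w$ increases to 1 along the real axis, this solution moves to infinity, by (3.5). Hence $a$ never equals 1: otherwise the open mapping theorem would supply a second solution for $w$ close to 1. This proves that $F$ is analytic.

The disk $|w|<1$ corresponds to $\operatorname{Re}z>0$. The unique solution therefore defines an analytic map $\nu(z)$ of the right half plane into itself, with $\nu(z)/z\to1$ as $z\to+\infty$. The Herglotz representation of this map gives $\operatorname{Re}\nu\ge\operatorname{Re}z$. This is the assertion $\operatorname{Re}F\ge0$ at points where $|a|<1$. At all other points $\operatorname{Re}z\le0$, and the assertion is immediate.

Since $F$ is also real on the real axis and decays at infinity,

$$
\frac{F(\nu)}{\nu}=\int_0^\infty\frac{d\varrho(E)}{\nu^2+E}\tag{3.8}
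$$

with a positive measure $\varrho$. Equations (3.4) and (3.5) fix $F_1=F(1)$ and the total mass $M$ of $\varrho$:

$$
F_1=1+\mu-\frac{4k}{2+j},\qquad M=\frac{P}{2\mu}-\frac{\mu^2}{3}.\tag{3.9}
$$

By (3.8), $\nu F$ increases with $\nu$, so $F_1\le M$. By the Cauchy-Schwarz inequality, the derivative of $\nu/F$ with respect to $\nu^2$ is at least $1/M$. For $\nu\ge1$ this gives two-point Padé bounds of the kind familiar for Stieltjes functions [13]:

$$
F^-\equiv\frac{F_1}{\nu}\le F(\nu)\le\frac{\nu F_1M}{M+(\nu^2-1)F_1}\equiv F^+ .\tag{3.10}
$$

The determinant is thus enclosed by

$$
\mathcal D_{\rm int}^\pm=\frac{\nu+1}{\nu-1}\;\frac{\nu-F^\pm+\mu}{\nu-F^\pm-\mu}.\tag{3.11}
$$

To estimate the width of the enclosure, note that

$$
F^+-F^-\le\frac{(M-F_1)(\nu^2-1)}{\nu^3},\qquad F^+\le\nu F_1,\qquad 1-F_1>\mu,
$$

where the last inequality expresses $a(1)>0$. Then $(\nu-F^+)^2-\mu^2\ge(1-F_1)^2(\nu^2-1)$, and

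$$
\ln\frac{\mathcal D^+_{\rm int}}{\mathcal D^-_{\rm int}}\le\frac{2\mu(M-F_1)}{(1-F_1)^2\nu^3}<\frac{0.085}{\nu^3}.\tag{3.12}
$$

The numerical constant is derived in part 3 of the Appendix.

### C. Nucleus at an end

Let $T=1-\int_t^1\omega\,dt$, so that $T=g$ at the origin and $\partial_\xi T=-W/2$. For the trial function $f_*=e^{-\nu\xi}(\nu+T)/(\nu+1)$, direct substitution gives

$$
f_*''-(\nu^2+W)f_*=\frac{e^{-\nu\xi}(1-t^2)}{\nu+1}\,\epsilon(t),\qquad
\epsilon=2\omega\frac{dY}{dt},\qquad Y=t\int_t^1\eta\,dt .\tag{3.13}
$$

Let $\phi_\nu$ be the solution of the homogeneous equation with $\phi_\nu(0)=0$ and $\phi'_\nu(0)=1$, and put $G_\nu=e^{-\nu\xi}\phi_\nu$. Multiplying (3.13) by $\phi_\nu$ and integrating over $\xi>0$, we find

$$
\frac{\nu+g}{\nu+1}-f_\nu(0)=\frac1{\nu+1}\int_0^1G_\nu\,\epsilon\,dt .\tag{3.14}
$$

By (3.4), the integral vanishes at $\nu=1$.

Next we compare $G_\nu$ with $G_1$. The number $\phi_\nu(\xi)$ is the Dirichlet determinant on $[0,\xi]$. Hence $\partial_\nu\ln\phi_\nu$ equals $2\nu$ times the trace of the resolvent, which decreases when $W$ increases. For $W=0$ this derivative is $\xi\coth\nu\xi-1/\nu\ge\xi-1/\nu$. For $W=-2\operatorname{sech}^2\xi$ we have

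$$
\phi_\nu=\operatorname{sech}\xi\int_0^\xi\cosh\nu\xi'\cosh\xi'\,d\xi',
$$

and the derivative is at most $\xi$. Our potential lies between these two, so $1/\nu\le G_\nu/G_1\le1$.

The positive and negative parts of $G_1\epsilon$ have equal integrals. The integral in (3.14) is therefore bounded in modulus by $(1-1/\nu)\int G_1\epsilon_+dt$, where $\epsilon_+$ is the positive part of $\epsilon$. Now $G_1\le\frac12$, $\omega\le\rho$, and $Y$ is concave with $Y(0)=0$. Thus $\int G_1\epsilon_+dt\le\rho\max Y$, which is at most $\frac19$ by part 4 of the Appendix. The result is

$$
\mathcal D_{\rm end}=\frac{\nu(\nu+1)}{(\nu-1)(\nu+g)}\,\frac1{1+\delta},\qquad|\delta|\le\frac{\nu-1}{9\nu(\nu+g)}\le\frac1{36}.\tag{3.15}
$$

## IV. DECAY FREQUENCY

### A. Reduction to a scalar equation

This subsection and the next apply to a planar saddle with $0<\theta<\pi$, of any length. We assume that $H_1$ is invertible with exactly one negative eigenvalue $E_0$, and that

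$$
\Lambda\equiv-\frac{\|u\|^2}{\langle u,H_1^{-1}u\rangle}=\frac{\int\sin^2\theta\,dx}{-\dfrac{d}{dh}\displaystyle\int(1-\cos\theta)\,dx}>0 .\tag{4.1}
$$

The second form follows from (2.3). Both assumptions are verified below for each saddle considered. For the interior nucleus we work with even functions. Odd functions give no growing mode, since $H_1\ge0$ on them.

Put $\lambda_+=(1+\alpha^2)b$ and $s=\kappa+\alpha b$. Equations (2.4) become $(H_1+\alpha b)\varphi=bp$ and $(H_2+s)p=-b\varphi$. Eliminating $p$ leaves

$$
\mathcal T\varphi=0,\qquad\mathcal T=H_1+\alpha b+b^2(H_2+s)^{-1}.\tag{4.2}
$$

Let $\hat u=u/\|u\|$, $\bar V=\langle\hat u,V\hat u\rangle$ and $v=(V-\bar V)\hat u$. Let $H_\perp$ be $H_1$ projected onto the complement of $u$.

The operator $H_\perp$ is positive, by the argument of Vakhitov and Kolokolov [14]. The quadratic form of $H_1$ is negative on $H_1^{-1}u$, and with respect to this form the complement of $u$ is the orthogonal complement of $H_1^{-1}u$. Since $H_1$ has only one negative direction, the form is positive there.

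It follows that $\mathcal K=H_\perp+\alpha b+b^2(H_2+s)^{-1}$ is positive on the complement of $u$. Using $H_1\hat u=-V\hat u$, the projection of (4.2) onto this complement gives $\varphi=\hat u+\mathcal K^{-1}v$. The component along $\hat u$ then gives

$$
\ell(b)\equiv\alpha b+\frac{b^2}{s}=\bar V+\langle v,\mathcal K^{-1}v\rangle .\tag{4.3}
$$

The left side increases from 0 to $\infty$ with $b$. The right side decreases, because $\mathcal K$ increases. There is therefore exactly one positive root. In terms of the value $\ell$ at this root,

$$
\lambda_+=\frac\alpha2(\ell-\kappa)+\sqrt{\frac{\alpha^2}{4}(\ell+\kappa)^2+\kappa\ell}\,.\tag{4.4}
$$

Braun's approximation is (4.4) with $\ell$ replaced by $|E_0|$.

Put $\psi=H_\perp^{-1}v$ and $X=\langle v,\psi\rangle$. Then $H_1(\hat u+\psi)=-(\bar V+X)\hat u$, so $\bar V+X=\Lambda$. Since $\mathcal K\ge H_\perp$, we have $\ell\le\Lambda$. At the root, $\mathcal T\ge0$, because $\mathcal K>0$ and its Schur complement vanishes. Since $H_2\ge0$, we also have $\mathcal T\le H_1+\ell$. Together these give

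$$
\bar V\le|E_0|\le\ell\le\Lambda .\tag{4.5}
$$

The frequency (4.4) increases with $\ell$, so Braun's approximation is a lower bound.

### B. Two-sided bounds

Write $\langle v,\mathcal K^{-1}v\rangle=X/(1+\tau)$. Let $\Delta$ be a positive lower bound for $H_2$ on the complement of $u$. The Cauchy-Schwarz inequality $X^2\le\langle v,\mathcal K^{-1}v\rangle\langle\psi,\mathcal K\psi\rangle$ gives

$$
\tau\le\tau^+\equiv\frac{\|\psi\|^2}{X}\left(\alpha b+\frac{b^2}{\Delta+s}\right).\tag{4.6}
$$

For the opposite bound let $m=\|v\|^2$, and let $n$ be any number with $n\ge\langle v,H_2v\rangle$. For every $\chi$ orthogonal to $u$, the square $\langle v,\chi\rangle^2$ is bounded by each of

$$
X\langle\chi,H_\perp\chi\rangle,\qquad m\|\chi\|^2,\qquad(sm+n)\langle\chi,(H_2+s)^{-1}\chi\rangle .
$$

These three inequalities bound the three terms of $\langle\chi,\mathcal K\chi\rangle$ from below. Choosing $\chi=\mathcal K^{-1}v$ yields

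$$
\tau\ge\tau^-\equiv X\left(\frac{\alpha b}{m}+\frac{b^2}{sm+n}\right).\tag{4.7}
$$

Consequently $b^-\le b\le b^+$, where $b^\mp$ is the unique positive root of

$$
\ell(b)=\bar V+\frac{X}{1+\tau^\pm(b)} .\tag{4.8}
$$

After denominators are cleared, both equations are quartics.

When $\alpha$ and $\kappa$ both tend to zero, in any ratio, $b\to0$ by (4.5) and $\tau\to0$ by (4.6). Hence $\ell\to\Lambda$. In particular,

$$
\lambda_+=\alpha\Lambda\,[1+O(\alpha^2)]\qquad(\kappa=0).\tag{4.9}
$$

### C. Long wire

In this subsection the operators, $\kappa$ and $b$ are measured in units of $\rho$. We may then take $\Delta=1$, by Sec. III A. The zero mode $\theta'$ has one node, so on even functions $H_1$ is invertible with one negative eigenvalue.

Differentiating the nucleus with respect to $h$ gives $H_1[u(1-h\xi t)]=-2hu$. The average of $1-h\xi t$ with weight $\hat u^2$ is $1/(1+g)$. This verifies (4.1) and gives $\psi=\hat u\,[g-(1+g)h\xi t]$. All coefficients in (4.8) are now elementary (Appendix, part 1):

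$$
\Lambda=2h(1+g),\qquad X=\frac{h(2g^2+j)}{1+g},\qquad\bar V=\Lambda-X,\tag{4.10}
$$

$$
\|\psi\|^2=\frac{\pi^2}{12}h^2k(1+g)+\frac13g^3(2-g),\qquad
n=\frac{1024\,h^2}{105(1+g)}\left(1-\frac{25\rho}{32}\right),\tag{4.11}
$$

$$
m=\frac{2h^2}{3(1+g)}\left(8+22g-7j+k-\frac{3k-2}{\rho}\right)-\bar V^2.\tag{4.12}
$$

It remains to bound $w=\ln(b^+/b^-)$. Because $\Delta=1$ we have $m\le n$. Therefore $\tau^+\le r\tau^-$, with $r=\|\psi\|^2n/X^2$.

Both $\ell(b)/b$ and $\tau^-(b)/b$ increase with $b$. Hence

$$
\ell(b^+)/\ell(b^-)\ge e^w,\qquad\tau^+(b^-)/\tau^-(b^+)\le re^{-w}.
$$

The logarithmic derivative of $\bar V+X/(1+\tau)$ with respect to $\ln\tau$ is negative. Its largest modulus is $\sigma=(\sqrt\Lambda-\sqrt{\bar V})/(\sqrt\Lambda+\sqrt{\bar V})$. Equation (4.8) then implies $w\le\sigma(\ln r-w)$, that is,

$$
\ln\frac{b^+}{b^-}\le\frac12\left(1-\sqrt{\bar V/\Lambda}\right)\ln r<0.146 .\tag{4.13}
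$$

The last step uses $\bar V/\Lambda\ge\frac23$ and $r\le\frac{512}{105}$, which are proved in part 2 of the Appendix.

## V. REVERSAL RATES OF A LONG WIRE

For $\kappa=0$ the nucleus can be rotated freely about the easy axis, and the Gaussian formula (2.5) diverges. As for uniform particles [15], the rotation angle $\vartheta$ must then be integrated in full. A rotated nucleus has the additional Boltzmann factor $\exp(-\zeta\sin^2\vartheta)$, with $\zeta=\frac12\beta\mathcal A\kappa\int u^2dx$. The ratio of the full integral to its two Gaussian contributions is

$$
C(\zeta)=\sqrt{\pi\zeta}\;e^{-\zeta/2}I_0(\zeta/2),\tag{5.1}
$$

where $I_0$ is a modified Bessel function. This factor differs from 1 only when $\kappa$ is of order $1/\beta\mathcal A$ or smaller. The effect of $\kappa$ on the remaining modes is then of higher order in temperature. For the full nucleus, $\zeta=2\beta\mathcal A\kappa\sqrt\rho\,(1+g)$.

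We now return to the units of Sec. II, in which $\lambda_+^\pm=\rho(1+\alpha^2)b^\pm$. Braun's exact evaluation of the in-plane fluctuations and the translation mode [2] gives, for a wire of length $L$,

$$
\Gamma_{\rm int}=\frac{4}{\pi^{3/2}}\,\lambda_+L\sqrt{\beta\mathcal A}\;\rho^{3/4}\sinh R\,\sqrt{\mathcal D_{\rm int}}\;C(\zeta)\,e^{-\beta\mathcal A\mathcal E_s}.\tag{5.2}
$$

Two free ends, each with two senses of rotation, contribute four saddles. By (2.5) and (3.1),

$$
\Gamma_{\rm end}=\frac{2\lambda_+}{\pi}\sqrt{\frac{2\mathcal D_{\rm end}}{h}}\;C(\zeta/2)\,e^{-\beta\mathcal A\mathcal E_s/2}.\tag{5.3}
$$

The frequency is the same in both formulas, because the unstable mode is even.

Inserting (3.11), (3.15) and the roots of (4.8) gives explicit bounds $\Gamma^-\le\Gamma\le\Gamma^+$ for each rate. By (3.12), (3.15) and (4.13),

$$
\ln(\Gamma^+/\Gamma^-)<0.146+0.043<\ln1.21 .
$$

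This is the main result:

$$
\boxed{\;\frac1{1.1}<\frac{\Gamma}{\sqrt{\Gamma^+\Gamma^-}}<1.1\qquad\text{for all }\;0<h<1,\;\;\kappa\ge0,\;\;\alpha>0.\;}\tag{5.4}
$$

The case $\kappa=0$ is understood as the limit, which is finite.

The enclosure is often much narrower than this uniform estimate. Take $\kappa=0.2$ and $\alpha=0.05$, as in Ref. [2], and $h=\frac12$. Substitution gives $0.402<\lambda_+<0.409$ and $24.4<\mathcal D_{\rm int}<24.6$. For $\zeta\gg1$, the prefactor of (5.2) then lies between $0.850$ and $0.866$ in units of $L\sqrt{\beta\mathcal A}$.

Three limits deserve mention.

i) For $h\to0$ at fixed $\kappa$, we have $F^\pm\to0$ and $X/\Lambda\to0$. The bounds on $\Gamma_{\rm int}$ merge, with $\mathcal D_{\rm int}\to(\nu+1)^2/(\nu-1)^2$ and $\ell\simeq2h$. This is Braun's weak-field result.

ii) For $h\to1$ at fixed $\kappa>0$, we have $\mathcal D_{\rm int}\to1$. Equation (4.8) confines $\ell/\rho$ to the interval from 2.98 to 3.02, which contains Braun's limiting value 3.

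iii) For $\kappa=0$, the determinants are given exactly by (3.4), and at weak damping the frequency is given by (4.9). For all fields, up to relative corrections of order $\alpha^2$,

$$
\Gamma_{\rm int}=\frac{32}{\pi}\,\alpha L\beta\mathcal A\,\rho^3(1+g)\,e^{-\beta\mathcal A\mathcal E_s},\tag{5.5}
$$

$$
\Gamma_{\rm end}=8\alpha\sqrt{\frac{2\beta\mathcal Ah}{\pi}}\;\rho^{7/4}(1+g)\,e^{-\beta\mathcal A\mathcal E_s/2}.\tag{5.6}
$$

Near $h=1$ this case has $\lambda_+\simeq4\alpha\rho$, whereas the replacement $\ell=|E_0|$ gives $3\alpha\rho$. The limits $h\to1$ and $\kappa\to0$ therefore do not commute.

## VI. PARTICLES OF FINITE LENGTH

Consider $0\le x\le L$ with free ends. The stationary equation has the first integral $\theta'^2=d^2-(c-h)^2$, with a constant $d$. The increasing solutions with $0<\theta<\pi$, which describe the nonuniform barrier [4,5], can be parametrized by

$$
c=h+d\cos\chi,\qquad dx=\frac{d\chi}{\sqrt{1-c^2}},\qquad0\le\chi\le\pi,\quad0<d<\rho .\tag{6.1}
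$$

We shall need the complete elliptic integrals

$$
L=\int_0^\pi\frac{d\chi}{\sqrt{1-c^2}},\qquad U_1=\int_0^\pi\sqrt{1-c^2}\,d\chi,\qquad Z_i=\int_0^\pi\frac{\cos^i\chi\,d\chi}{(1-c^2)^{3/2}} .\tag{6.2}
$$

The barrier is $\mathcal E=\frac12L(\rho^2-d^2)+d^2\int_0^\pi\sin^2\chi\,(1-c^2)^{-1/2}d\chi$.

Since $(1-c^2)^{-1/2}$ is strictly convex, $L_d\equiv\partial L/\partial d=hZ_1+dZ_2$ is positive. The length increases from $L_c=\pi/\sqrt{1-h^2}$ at $d=0$ to infinity at $d=\rho$. Each $L>L_c$ thus has exactly one such solution, and the symmetries $x\to L-x$ and $\theta\to-\theta$ turn it into four saddles.

We use the Gel'fand-Yaglom normalization [11]. In it, a Neumann determinant is the final slope of the solution that starts with value 1 and slope 0. Then $\det(H_m+\kappa)=S(\rho+\kappa)$, where $S(q)=\sqrt q\,\sinh(\sqrt q\,L)$.

For $H_1$ the required solution is $-u(0)\,\partial_d\theta$. Differentiating the condition $\theta'(L)=0$ along the family, as in Ref. [16], and using $\theta''(L)=-u(L)d$, we find

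$$
\det H_1=-u(0)\,u(L)\,d\,L_d<0 .\tag{6.3}
$$

The function $\theta'$ is the Dirichlet ground state of $H_1$, with eigenvalue zero. Interlacing then allows at most two negative Neumann eigenvalues, and the sign of (6.3) shows that there is exactly one.

For $H_2+\kappa$, write the solution as $uG/u(0)$. Then $(u^2G')'=\kappa u^2G$, and iteration gives

$$
\det(H_2+\kappa)=\frac{1}{u(0)\,u(L)}\sum_{i\ge1}\kappa^iU_i .\tag{6.4}
$$

Here $U_i$ is the integral of the alternating product $u^2(x_1)u^{-2}(x_2)\cdots u^2(x_{2i-1})$ over $0<x_1<\dots<x_{2i-1}<L$. The series converges for all $\kappa$, since $U_i\le U_1^i(\int u^{-2}dx)^{i-1}/[i!\,(i-1)!]$. The end values of $u$ cancel between (6.3) and (6.4), and the total rate is

$$
\Gamma=\frac{2\lambda_+}{\pi}\left[\frac{S(\rho)\,S(\rho+\kappa)}{d\,L_d\sum_i\kappa^iU_i}\right]^{1/2}C\!\left(\tfrac12\beta\mathcal A\kappa U_1\right)e^{-\beta\mathcal A\mathcal E}.\tag{6.5}
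$$

To obtain $\Lambda$, note that the partial derivatives of $\int c\,dx$ with respect to $h$ and $d$ are $Z_0$ and $Z_1$, while $\partial L/\partial h=hZ_0+dZ_1$. At fixed $L$, the field derivative of $\int c\,dx$ is therefore $d(Z_0Z_2-Z_1^2)/L_d$. This is positive by the Cauchy-Schwarz inequality, so (4.1) holds for every $L>L_c$, with

$$
\Lambda=\frac{U_1L_d}{d\,(Z_0Z_2-Z_1^2)} .\tag{6.6}
$$

The bounds (4.5) and (4.8) now apply to $\lambda_+$ in (6.5). For a uniaxial particle, (4.9) gives

$$
\boxed{\;\Gamma=\alpha\sqrt{\frac{2\beta\mathcal A\rho\,L_d}{\pi d^3}}\;\frac{U_1\sinh(\sqrt\rho\,L)}{Z_0Z_2-Z_1^2}\;e^{-\beta\mathcal A\mathcal E}\,[1+O(\alpha^2)].\;}\tag{6.7}
$$

As a check, let $L\to\infty$. Then $\rho-d\simeq32\sinh^2\!R\;e^{-2\sqrt\rho L}$ and $\Lambda\to2h\rho(1+g)$, so (6.7) reduces to (5.6), which was derived independently.

## VII. DISCUSSION

The prefactor for a long wire can now be evaluated anywhere in parameter space from elementary functions and two quartic equations. No eigenvalue problem has to be solved, and the error is known in advance.

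The analysis also identifies what controls the decay of the nucleus. With a strong hard axis, it is the curvature $|E_0|$ of the energy along the unstable direction. In a uniaxial wire, precession conserves the moment along the easy axis. At weak damping the nucleus can then grow only as fast as damping changes this moment, and $|E_0|$ is replaced by $\Lambda$.

The difference is pronounced near the crossover length. On the uniform saddle $V$ is constant and $\ell=1-h^2$, whereas (6.6) tends to $(1-h^2)(1+2h^2)$ as $d\to0$. If the limit of weak damping is taken first, $\lambda_+/\alpha$ therefore jumps by the factor $1+2h^2$ at $L_c$.

### A. Range of validity

The inequalities above are statements about Langer's expression, supplemented by the angular integration (5.1). We have not proved that the stochastic equation of motion obeys this expression. As in Ref. [2], it is the leading term at low temperature and fixed $\alpha$, and the weak-damping formulas refer to that order of limits. Conditions on the damping at a given temperature are examined in Refs. [2,9].

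The Gaussian approximation requires a high barrier. At weak fields it also requires $\beta\mathcal Ah\gg1$, and it fails in a narrow interval around $L_c$, where $\det H_1$ vanishes. The model assumes a thin wire of constant cross section, with magnetostatics absorbed into the anisotropy constants.

For general $\kappa$ and $\alpha$ the result is an enclosure rather than an exact elementary formula. The uniform constant in (5.4) has been established for long wires only.

## APPENDIX

### 1. Moments of the nucleus

Let $y=\omega/\rho$, and let primes denote $\partial_\xi$. Then

$$
y'=-2ty(1-\rho y),\qquad t^2(1-\rho y)=1-y,
$$

and $V=4hy$ in units of $\rho$. The integrals $J_i=\int_{-\infty}^\infty y^id\xi$ start from $J_1=2g/h$. Integrating $(\ln y)''$ and $(y^i)''$ over the line gives

$$
2\rho J_2=(1+\rho)J_1-2,\qquad2(i+1)\rho J_{i+2}=(2i+1)(1+\rho)J_{i+1}-2iJ_i .
$$

Averages with weight $\hat u^2$ are

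$$
\langle\,\cdot\,\rangle=\frac1{1+g}\int(\,\cdot\,)\,y(1-\rho y)\,d\xi=\frac1{1+g}\int_0^1(\,\cdot\,)\sqrt{\frac{1-\rho y}{1-y}}\,dy .
$$

The recursion gives

$$
(1+g)\langle y\rangle=\frac{2+4g-j}{4},\qquad(1+g)\langle y^2\rangle=\frac{8+22g-7j+k-(3k-2)/\rho}{24},
$$

and an integration by parts gives $(1+g)\langle\xi t\rangle=J_1/2$. These relations yield (4.10) and (4.12).

Next, expand to second order in $q$ the Fourier integral

$$
\int\frac{e^{iq\xi}\,d\xi}{\cosh2\xi+\cosh2R}=\frac{\pi\sin qR}{\sinh2R\,\sinh(\pi q/2)} .
$$

This gives $\int\xi^2y\,d\xi=(2g/h)(R^2/3+\pi^2/12)$. Differentiating with respect to $R$ gives $\int\xi^2y^2d\xi$, and hence

$$
(1+g)\langle\xi^2t^2\rangle=\int\xi^2y(1-y)\,d\xi=k\left(\frac{R^2}3+\frac{\pi^2}{12}\right)+\frac{2g^2}{3h^2}.
$$

The value of $\|\psi\|^2$ in (4.11) follows.

Finally, $H_2u=0$ implies

$$
\langle v,H_2v\rangle=\langle V'^2\rangle=\frac{64h^2}{1+g}\int_0^1y^2(1-y)^{1/2}(1-\rho y)^{3/2}dy .
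$$

By convexity, $(1-\rho y)^{3/2}\le h+\rho(1-y)^{3/2}$. The integral is therefore at most $16h/105+\rho/30$, which gives the value of $n$ in (4.11).

### 2. Constants in Eq. (4.13)

Let $\Xi=R\coth R=g/h$. The series

$$
k=\sum_{i\ge0}\frac{2\rho^i}{(2i+1)(2i+3)},\qquad\Xi=\sum_{i\ge0}\frac{\rho^i}{2i+1}
$$

show that

$$
\tfrac2{15}(5+\rho)\le k\le1,\qquad j\le\tfrac23,\qquad k\le\tfrac23\Xi,\qquad g\ge h .
$$

The inequality $\bar V\ge2X$ is equivalent to $2+4g(1-g)\ge3j$, so it holds. Thus $\bar V/\Lambda\ge\frac23$.

Put $q=g\Xi=R^2/\sinh^2R$, so that $X=h^2(2q+k)/(1+g)$. Since

$$
2q+k\ge2g+k=1+g+j\ge\tfrac83\left(1-\tfrac58\rho\right),
$$

we obtain $n/X\le128/35$.

Furthermore,

$$
\frac{\|\psi\|^2}{X}=\frac{\frac{\pi^2}{12}k(1+g)^2+\frac13q\,\Xi\,(1+g)(2-g)}{2q+k}.
$$

In the first term, $k(1+g)^2\le k+3kg\le k+2q$. In the second, $(1+g)(2-g)\le\frac94$ and $\Xi\le1+R^2/3$. Also

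$$
qR^2\le\left(R^{-2}+\tfrac13+\tfrac2{45}R^2\right)^{-1}<\tfrac43 .
$$

The second term is therefore at most $\frac34q+\frac13\le\frac12(2q+k)$. Hence $\|\psi\|^2/X\le\pi^2/12+\frac12<\frac43$, and $r\le512/105$.

### 3. Constant in Eq. (3.12)

Regard $F_1$ and

$$
B=2\mu(M-F_1)=P-\tfrac23\mu^3-2\mu F_1
$$

as functions of $k\in[\frac23,1]$ at fixed $\rho$, with $\mu=\rho k$ and $j=hk$. Both decrease with $k$.

For $F_1$, we have $\partial_kF_1=\rho-8/(2+j)^2<0$, because $\rho(3-\rho)^2\le4$. For $B$, put $N=(3+j)/(2+j)^2$, which is at least $3/(4+3h)$. Using $(1+\mu)^2\ge4\mu$ and $8k(1-kN)\le2/N$, we find

$$
\begin{aligned}
\partial_kB&=-3h+\tfrac12h^2-2\rho(1+\mu)^2+8\mu(1-jN)\\
&\le h\left[-3+\tfrac12h+8\rho k(1-kN)\right]\le-h\left(\tfrac13+\tfrac16h+2h^2\right).
\end{aligned}
$$

Upper bounds are therefore obtained by setting $k=\frac2{15}(5+\rho)$. At this value,

$$
P=\tfrac35\rho^2+\tfrac1{15}\rho^3,\qquad F_1=\frac{\rho\,(80-15\rho-18\rho^2-2\rho^3)}{15\,(20-4\rho-\rho^2)} .
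$$

This expression for $F_1$ lies between $\rho(4-\rho^2)/15$ and $\frac15$. Indeed, after multiplication by its denominator, the two differences are

$$
\rho^2(1-\rho)(1+7\rho+\rho^2)\qquad\text{and}\qquad(1-\rho)(60-32\rho-20\rho^2-2\rho^3),
$$

and both are nonnegative. Inserting the lower estimate into $B$ and dropping negative terms gives

$$
B\le\rho^2\left(\tfrac{11}{45}-\tfrac15\rho\right)<0.0542 .
$$

With $F_1\le\frac15$, we conclude that $B/(1-F_1)^2<0.085$.

### 4. Constant in Eq. (3.15)

At fixed $t$, the maximum of $\rho\eta=\rho(1-\rho)/(1-\rho t^2)$ over $\rho$ is $(1+\sqrt{1-t^2})^{-2}$. Integrating with the substitution $t=2q/(1+q^2)$, $0\le q\le1$, gives

$$
\rho Y\le\frac13\,q(1-q)^2\,\frac{2+q}{1+q^2}\le\frac13\cdot\frac4{27}\cdot\frac94=\frac19 .
$$
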